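\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{mathtools}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\title{Four random unipotent Sylow subgroups suffice in bounded rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
	In 2025 Skresanov proved that a large finite quasisimple group of Lie type of bounded rank is, with high probability,
	a product of \( 11 \) random Sylow subgroups in the defining characteristic.
	We give a short proof of this theorem, which also lowers \( 11 \) to the optimal value~\( 4 \).
	The argument is the same for all Lie types, and uses neither additive combinatorics nor bounds on character degrees.
\end{abstract}

\section{Introduction}

The Sylow \( p \)-subgroups of a finite group of Lie type in characteristic \( p \) are called \emph{unipotent}.
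By a theorem of Liebeck and Pyber~\cite{liebeckPyber}, every finite simple group of Lie type can be factored into \( 25 \) of them.
A factorization of length \( 5 \) was announced by Babai, Nikolov and Pyber~\cite{babaiNP}.
Length \( 4 \) was reached for untwisted groups by Vavilov, Smolensky and Sury~\cite{vavilovSS}, and in general
by Garonzi, Levy, Mar\'oti and Simion~\cite{glms, glmsLong} and by Smolensky~\cite{smolensky}.
We state this result for universal groups (see Section~\ref{rand} for the definitions), and we will include a complete proof of it.

\begin{proposition}[{\cite{glms, glmsLong}}]\label{uuuu}
	If \( U \) and \( V \) are opposite unipotent Sylow subgroups of a universal finite group of Lie type \( G \), then \( G = UVUV \).
\end{proposition}

Pyber asked whether a bounded number of factors still suffices when they are chosen at random.
Skresanov~\cite[Theorem~1]{skresanov} showed that in bounded rank \( 11 \) random factors are enough.
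The purpose of this paper is to give a simpler proof of his theorem, in the following stronger form.
Here \emph{quasisimple} means perfect and simple modulo the center, and all random choices are uniform and independent.

\begin{theorem}\label{main}
	Let \( G \) range over finite quasisimple groups such that \( G/Z(G) \) is of Lie type and has bounded rank,
	and let \( p \) denote the defining characteristic.
	The probability that the product of \( 4 \) random Sylow \( p \)-subgroups equals \( G \) tends to \( 1 \) as \( |G| \to \infty \).
	The same holds for any larger number of factors, in particular for~\( 11 \).
\end{theorem}

The number \( 4 \) cannot be lowered. Indeed, by~\cite[Theorem~1.2]{glmsLong}, three unipotent Sylow subgroups can cover a simple group of Lie type
as a product only if they are self-normalizing, and in bounded rank this happens for finitely many groups.
Pyber's question for unbounded rank is not settled here.

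The proof in~\cite{skresanov} starts from the observation that two random unipotent Sylow subgroups are usually opposite.
It then derives a Toffoli-like decomposition from Proposition~\ref{uuuu}, estimates a product of three random subgroups by the Ruzsa triangle inequality,
and concludes with a criterion from~\cite{babaiNP} and the Landazuri--Seitz bounds~\cite{landazuriSeitz}, which are inspected type by type.
We keep the initial observation and replace the later steps by one identity: if each of four unipotent Sylow subgroups is opposite to the next one,
then their product is a two-sided \emph{translate} of \( UVUV \). The manipulation of double cosets behind this identity
appears in~\cite[Lemma~2.1]{glmsLong}, where it serves to bound the length of a factorization from below.

We also shorten the proof of Proposition~\ref{uuuu}. As in~\cite{vavilovSS, glmsLong}, we reduce it to rank one, an idea due to Tavgen'~\cite{tavgen},
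and as in~\cite[Lemma~2.7]{glmsLong}, the task in rank one is to show that \( UVU \) contains the big Bruhat cell.
The proofs cited above rest on explicit calculations in the four types \( A_1 \), \( {}^2A_2 \), \( {}^2B_2 \) and \( {}^2G_2 \).
We use a single count modulo \( p \) instead. The resulting congruence is not new: it belongs to the modular theory of split \( (B, N) \)-pairs
developed by Curtis, Richen, Sawada and Tinberg, where it gives the quadratic relation of the modular Hecke algebra,
see~\cite[Proposition~6.8]{cabanesEnguehard}. We prove it directly, by an argument in the style of that theory.

Skresanov applied his theorem to finite subgroups of \( \mathrm{GL}_n \) in large characteristic \( p \)
generated by elements of order~\( p \)~\cite[Theorem~2]{skresanov}. His deduction does not depend on the number of factors,
so Theorem~\ref{main} replaces \( 11 \) by \( 4 \) there as well.

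The paper is organized as follows. Section~\ref{rand} lists the structural facts we use and bounds the probability that two Sylow subgroups
fail to be opposite (Lemma~\ref{bigcell}). Proposition~\ref{uuuu} is proved in Section~\ref{decomp}, and Theorem~\ref{main} in Section~\ref{mainsec}.

\section{Random pairs of Sylow subgroups}\label{rand}

We write \( A^g = g^{-1}Ag \). If \( U \) is a Sylow \( p \)-subgroup of a finite group and \( g \) is a random element,
then \( U^g \) is a random Sylow \( p \)-subgroup.

In this section and the next, \( G \) is a \emph{universal} finite group of Lie type in characteristic~\( p \), that is, the group of fixed points
of a Steinberg endomorphism of a simply connected simple algebraic group over \( \overline{\mathbb{F}}_p \).
Twisted groups, including those of Suzuki and Ree, are allowed.
The group \( G \) has a \( (B, N) \)-pair with \( B = U \rtimes H \), where \( U \) is a Sylow \( p \)-subgroup
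and \( H = B \cap N \) is abelian of order prime to~\( p \). Let \( W = N/H \) be the Weyl group, with the set of simple reflections \( S \),
length function \( \ell \) and longest element \( w_0 \), so \( w_0^2 = 1 \). We regard the elements of \( W \) as cosets of~\( H \).
The subgroup \( V = U^{w_0} \) is normalized by \( H \) and satisfies \( V \cap B = 1 \).
Two subgroups are \emph{opposite} if they form a pair conjugate to \( (U, V) \).

For \( s \in S \), set
\[ X_s = U \cap V^s, \quad Y_s = V \cap U^s, \quad U_s = U \cap U^s, \quad V_s = V \cap V^s, \]
and \( L_s = \langle X_s, Y_s \rangle \). Thus \( X_s \) and \( Y_s \) are the root subgroups of a simple root and of its negative.
They are nontrivial \( p \)-groups, normalized by \( H \) and interchanged by~\( s \).
We need the following textbook facts, see~\cite[Sections~1.18, 2.5 and~2.6]{carter} and~\cite[Section~2.3]{cfsg3}.

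\begin{enumerate}
	\item[(a)] \emph{Bruhat decomposition.} The group \( G \) is the disjoint union of the cells \( BwB = UwU \), \( w \in W \).
		If \( \ell(ws) > \ell(w) \), then \( |BwsB| = |X_s| \cdot |BwB| \).
	\item[(b)] \emph{Bruhat decomposition in rank one.} We have \( L_sH = X_sH \cup X_s s X_s \).
	\item[(c)] \emph{Levi decomposition.} We have \( U = X_sU_s \) and \( V = Y_sV_s \), and \( L_s \) normalizes both \( U_s \) and \( V_s \).
	\item[(d)] \emph{Generation.} The subgroups \( L_s \), \( s \in S \), generate \( G \).
\end{enumerate}

Put \( r = |S| \) and \( q = \min_{s \in S} |X_s| \). For an untwisted group these are the rank and the order of the field.
In general \( r \) is at most the rank of the algebraic group, and the defining field has order at most \( q^3 \).
Hence in bounded rank \( r/q \to 0 \) as \( |G| \to \infty \).

The subgroups \( U \) and \( U^g \) are opposite when \( g \in Bw_0B \), so the next lemma is a quantitative form of~\cite[Theorem~3]{skresanov}.

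\begin{lemma}\label{bigcell}
	A random element of \( G \) lies outside \( Bw_0B \) with probability at most \( r/q \).
\end{lemma}
\begin{proof}
	For every \( w \neq w_0 \) there is \( s \in S \) with \( \ell(ws) > \ell(w) \). For a fixed \( s \) the cells \( BwsB \) are pairwise disjoint, so (a) gives
	\[ \sum_{w :\, \ell(ws) > \ell(w)} |BwB| = \frac{1}{|X_s|} \sum_{w :\, \ell(ws) > \ell(w)} |BwsB| \leq \frac{|G|}{q}. \]
	It remains to sum over \( s \in S \).
\end{proof}

\section{Unitriangular decomposition}\label{decomp}

We begin with the groups of rank one.

\begin{lemma}\label{rankone}
	For every \( s \in S \) we have \( L_s = X_sY_sX_sY_s \).
\end{lemma}
\begin{proof}
	We drop the index \( s \), and set \( T = H \cap L \) and \( D = XT \).
	A nontrivial element of \( Y \) is not in \( B \), so by (b) it lies in \( XnX \) for some \( n \) in the coset~\( s \). Fix one such \( n \).
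	Then \( n \in L \), \( n^2 \in T \), and \( n \) normalizes \( T \) and interchanges \( X \) and~\( Y \). Intersecting (b) with \( L \), we get a disjoint union
	\begin{equation}\label{bruhat}
		L = D \cup XnD.
	\end{equation}
	For each \( y \in Y \setminus \{1\} \) we can therefore choose \( t_y \in T \) with \( y \in Xnt_yX \).

	It suffices to show that every element of \( T \) occurs among the~\( t_y \). Indeed, then \( L \setminus D = XnTX \subseteq XYX \).
	Moreover, for any \( y \in Y \setminus \{1\} \) the coset \( Dy \) lies in \( L \setminus D \), and so \( D \subseteq XYXY \).

	Let \( k = \overline{\mathbb{F}}_p \). For a homomorphism \( \theta : T \to k^\times \), put
	\[ c_\theta = \sum_{y \in Y \setminus \{1\}} \theta(t_y) \in k. \]
	For the trivial homomorphism, \( c_1 = |Y| - 1 = -1 \). We claim that all other \( c_\theta \) vanish.

	Extend \( \theta \) to \( D \) trivially on \( X \), and let \( M \) be the induced left \( kL \)-module.
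	It is generated by a vector \( e \) with \( de = \theta(d)e \) for \( d \in D \).
	By~\eqref{bruhat}, and since \( X^n \cap D = 1 \), the \( |X| + 1 \) vectors \( e \) and \( xne \), \( x \in X \), form a basis of~\( M \). Put
	\[ \sigma = \sum_{x \in X} x \in kX, \qquad v = \sum_{y \in Y} ye \in M. \]
	Then \( nv = \sigma ne \neq 0 \). Also \( \sigma e = |X|e = 0 \), and \( \sigma ye = \theta(t_y) \sigma ne \) for \( y \neq 1 \). Hence
	\begin{equation}\label{key}
		\sigma v = c_\theta \cdot nv.
	\end{equation}

	Suppose that \( c_\theta \neq 0 \), and consider the subspace \( E = kXv \). By~\eqref{key} it contains \( nv \).
	The subgroup \( YT = D^n \) preserves the line \( kv \), and multiplying~\eqref{bruhat} by \( n \) on the right gives \( L = nYT \cup XYT \).
	Thus \( E = kLv \) is a \( kL \)-submodule of~\( M \).
	A \( p \)-group fixes a nonzero vector in each of its nonzero modules over \( k \), so every nonzero left ideal of \( kX \) contains~\( \sigma \).
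	As \( \sigma v \neq 0 \), the annihilator of \( v \) in \( kX \) is zero. Therefore \( \dim E = |X| \) and \( \dim M/E = 1 \).
	Now \( L \) is generated by \( p \)-groups and \( k^\times \) has no elements of order \( p \), so \( L \) acts trivially on \( M/E \).
	But \( M/E \) is spanned by the image of the generator \( e \), on which \( T \) acts by~\( \theta \). Hence \( \theta = 1 \), and the claim follows.

	Finally, \( T \) is abelian of order prime to \( p \), so the orthogonality relations hold for its characters over~\( k \).
	For every \( t \in T \) they give the equality
	\[ |T| \cdot |\{ y \in Y \setminus \{1\} \mid t_y = t \}| = \sum_\theta \theta(t)^{-1} c_\theta = -1 \]
	in \( k \). In particular, the set on the left is not empty.
\end{proof}

\noindent\emph{Proof of Proposition~\ref{uuuu}.}
Let \( s \in S \). By (c), we can write \( U = X_sU_s \), \( V = Y_sV_s \) and move the factors \( X_s \) and \( Y_s \) to the left past \( U_s \) and \( V_s \).
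Together with Lemma~\ref{rankone}, this yields
\[ UVUV = X_sY_sX_sY_s \cdot U_sV_sU_sV_s = L_s \cdot U_sV_sU_sV_s. \]
So the nonempty set \( UVUV \) is invariant under left multiplication by every \( L_s \). By (d), it equals~\( G \). \qed

\section{Proof of Theorem~\ref{main}}\label{mainsec}

First let \( G \) be a universal group, and let \( g_1, \dots, g_4 \) be random elements of~\( G \).
Each of the three elements \( a_i = g_ig_{i+1}^{-1} \) is uniformly distributed, so by Lemma~\ref{bigcell},
with probability at least \( 1 - 3r/q \) all of them lie in \( Bw_0B = Uw_0U \).
In that case \( Ua_iU = Un_iU \) for some elements \( n_i \) of the coset \( w_0 \). Since \( n_iU = Vn_i \) and \( n_iV = Un_i \), we obtain
\begin{align*}
	U^{g_1}U^{g_2}U^{g_3}U^{g_4} &= g_1^{-1} \cdot Ua_1Ua_2Ua_3U \cdot g_4\\
		&= g_1^{-1} \cdot Un_1Un_2Un_3U \cdot g_4\\
		&= g_1^{-1} \cdot UVUV \cdot n_1n_2n_3g_4 = G,
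\end{align*}
where the last step is Proposition~\ref{uuuu}.
Thus \( G \) is a product of \( 4 \) random Sylow \( p \)-subgroups with probability at least \( 1 - 3r/q \).

The same bound holds for every quotient of a universal group, since a surjective homomorphism sends a random Sylow \( p \)-subgroup to a random Sylow \( p \)-subgroup.
By the description of Schur multipliers~\cite[Section~6.1]{cfsg3}, all but finitely many quasisimple groups \( G \) with \( G/Z(G) \) of Lie type
are quotients of the corresponding universal group. In bounded rank \( r/q \to 0 \) as \( |G| \to \infty \), which proves the theorem for \( 4 \) factors.
Further factors contain the identity, so they can only enlarge the product. \qed

\end{document}
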